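\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary of Theorem 2}
\newtheorem*{remark}{Remark}

\newcommand{\mo}{{-1}}

\title{A short proof of linear estimates for quadratic equations in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that a solvable standard quadratic equation in a free group, with coefficients of total length $s$, has a solution in which every variable has length less than $2s$ in the orientable case and at most $12s$ in the non-orientable case. The first bound is due to Kharlampovich and Vdovina, and the second improves their bound $12s^4$.
\end{abstract}

\section{Introduction}

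Quadratic equations in free groups go back to Malcev \cite{Mal}. Comerford and Edmunds \cite{CE} showed how to decide whether such an equation is solvable, and this problem is NP-complete \cite{KLMT}. Since the work of Culler \cite{Cul} and Olshanskii \cite{Ol}, solutions have usually been studied through diagrams on surfaces.

Kharlampovich and Vdovina \cite[Corollary 1]{KV} proved that a solvable standard equation has a solution with all values of length at most $2s$ in the orientable case and at most $12s^4$ in the non-orientable case. Here $s$ is the total length of the coefficients. By an elimination process, Lysenok and Myasnikov \cite{LM} obtained the bound $8s$ in the orientable case, and non-orientable bounds that grow with the number of variables. For hyperbolic groups, Duncan and Fulthorp \cite{DF} gave linear bounds with constants depending on the genus. The topological counterpart of the question asks for a short canonical system of loops on a surface. It was answered in \cite{LPVV} for orientable surfaces, and by Fuladi, Hubard and de Mesmay \cite{FHM} for non-orientable ones, using cross-cap drawings and sorting by reversals.

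We will prove the theorem of Kharlampovich and Vdovina, with $12s$ in place of $12s^4$, using only free cancellation and the rank of a matrix.

\begin{definition}
A word in an alphabet $Y^{\pm1}$, not necessarily reduced, is \emph{quadratic} if every $e\in Y$ occurs in it, as $e$ or $e^\mo$, either twice or not at all. It is \emph{orientable} if the two occurrences always have opposite exponents.
\end{definition}

\begin{theorem}\label{t1}
Let $M$ be a quadratic word with at most $n$ letters, $n\ge1$.
\begin{itemize}
\item[(a)] If $M$ is a product of $g$ commutators in the free group $F(Y)$, then $M=[a_1,b_1]\cdots[a_g,b_g]$ with $|a_i|,|b_i|<2n$.
\item[(b)] If $M$ is a product of $g\ge1$ squares in $F(Y)$, then $M=u_1^2\cdots u_g^2$ with $|u_i|\le 11n$ for all $i$, and $|u_g|\le 3n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Suppose that a standard quadratic equation in a free group, with coefficients of total length $s\ge1$, is solvable. Then it has a solution in which the value of each variable has length less than $2s$ if the equation is orientable, and at most $12s$ if it is non-orientable.
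\end{theorem}

The proof in \cite{KV} rests on Olshanskii's theorem on diagrams, on a comparison of the topological and algebraic genus, and on the structure theory of maximal Wicks forms \cite{V}. None of these is needed here. The main simplification is Lemma \ref{short}. It shortens an arbitrary solution by substitutions, and since an endomorphism takes a product of $g$ commutators or squares to another such product, there is no genus to keep track of. The linear non-orientable bound comes from condition (iii) of Lemma \ref{split} and from identity (\ref{flip}).

Several ingredients are borrowed. From \cite{KV} we take the plan of splitting off one commutator or square at a time, identity (\ref{square}), the device in Lemma \ref{order}, and the idea of correcting the signs of the coefficients by changing the last squared variable. Splitting off a commutator along two interleaved letters is a classical step in the classification of surfaces; see \cite{BIF,Wang} for its use in computing commutator length. Identity (\ref{three}) is a form of Dyck's relation between handles and cross-caps. Lemma \ref{rank} is a standard kind of estimate, whose case $h=0$ contains a theorem of Lyndon and Newman \cite{LN}. The substitutions in Lemma \ref{short} are akin to those in \cite{CE,LM}. Everything we use is proved below.

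\section{Quadratic equations}

Let $F=F(A)$ be the free group with basis $A$. We write $|u|$ for the reduced length of an element of a free group, $\ell(W)$ for the number of letters in a word, and $\equiv$ for letter-by-letter equality. We put $[x,y]=xyx^\mo y^\mo$. The other convention for commutators amounts to inverting $x$ and $y$, which does not affect lengths.

The \emph{standard} quadratic equations are the \emph{orientable} ones,
\begin{equation}\label{or}
[x_1,y_1]\cdots[x_g,y_g]\;z_1^\mo C_1z_1\cdots z_r^\mo C_rz_r\;C=1\qquad(g\ge0),
\end{equation}
and the \emph{non-orientable} ones,
\begin{equation}\label{nor}
x_1^2\cdots x_g^2\;z_1^\mo C_1z_1\cdots z_r^\mo C_rz_r\;C=1\qquad(g\ge1).
\end{equation}
Here $r\ge0$, the $x_i,y_i,z_j$ are variables, and the coefficients $C_j,C$ are non-trivial elements of $F$. We set $s=|C_1|+\cdots+|C_r|+|C|$. Equations without coefficients have the trivial solution and need no discussion.

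Call a solution \emph{minimal} if its longest value is as short as possible. Theorem \ref{t2} bounds every value in a minimal solution. The case $r=0$ gives the following.

\begin{corollary}
If $w\ne1$ is a product of $g$ commutators (resp., squares) in $F$, then it is a product of $g$ commutators (resp., squares) of elements of length less than $2|w|$ (resp., at most $12|w|$).
\end{corollary}

\begin{remark}
The order of growth cannot be improved. Any solution of $[x,y]C=1$ or of $x^2C=1$ has a value of length at least $|C|/4$.
\end{remark}

\section{Orientable and non-orientable quadratic words}

Let $Y$ be finite and let $H$ be the vector space over $\mathbb F_2$ with basis $Y$. For $u\in F(Y)$, let $\bar u\in H$ be the vector of exponent sums of $u$ modulo $2$. Elements of $F(Y)$ are called \emph{independent} if their images in $H$ are linearly independent.

\begin{lemma}\label{split}
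Let $R\equiv PV$ be an orientable quadratic word with $n$ letters. Then $R=[a_1,b_1]\cdots[a_h,b_h]$ for some $h\ge0$ and some words $a_i,b_i$ in the letters of $R$ such that
\begin{itemize}
\item[(i)] $a_1,b_1,\dots,a_h,b_h$ are independent;
\item[(ii)] $|a_i|,|b_i|<2n$;
\item[(iii)] $|P^\mo a_1\cdots a_i|\le n$ for $0\le i\le h$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. It is enough to prove the lemma, with $n-1$ in (iii), when
\[
P\equiv P_0\,e\,P_1,\qquad V\equiv V_1\,e^\mo V_0
\]
for some $e\in Y^{\pm1}$. Indeed, if there is no such $e$, we obtain one by moving the cut between $P$ and $V$ by one place, and this changes the lengths in (iii) by at most $1$.

Let $R_0\equiv P_0V_0$ and $R_1\equiv P_1V_1$ have $n_0$ and $n_1$ letters, and put $t=P_0e$. Then $n_0+n_1=n-2$ and
\[
R=tR_1t^\mo R_0 .
\]

\emph{Case 1: no element of $Y$ occurs in both $R_0$ and $R_1$.} Both words are orientable and quadratic. Induction gives $a_i',b_i'$ for $R_1\equiv P_1V_1$ and $a_j'',b_j''$ for $R_0\equiv P_0V_0$. Take the pairs $ta_i't^\mo,\,tb_i't^\mo$, followed by the pairs $a_j'',b_j''$. Condition (i) holds because $R_0$ and $R_1$ use disjoint alphabets, and (ii) holds because $|t|\le n_0+1$. Each element in (iii) has the form
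\[
(P_1^\mo a_1'\cdots a_i')\,e^\mo\,(P_0^\mo a_1''\cdots a_j''),
\]
so its length is at most $n_1+1+n_0=n-1$.

\emph{Case 2: some element of $Y$ occurs in both.} For some $f\in Y^{\pm1}$ we can write
\[
V_1P_1\equiv L_1fL_2,\qquad R_0\equiv K_1f^\mo K_2 .
\]
Put $P'\equiv K_1L_2$ and $R'\equiv P'L_1K_2$. Then $R'$ is an orientable quadratic word with $n-4$ letters, in which $e$ and $f$ do not occur. Set
\[
a_1=P(P')^\mo,\qquad b_1=P'\,V_1P_1\,(P')^\mo=K_1L_2L_1fK_1^\mo .
\]
We have $a_1b_1a_1^\mo=PV_1P_1P^\mo=tR_1t^\mo$ and $b_1R_0=R'$. Hence $R=[a_1,b_1]R'$. Induction, applied to $R'$ with the prefix $P'$, gives $a_2,b_2,\dots,a_h,b_h$.

Among all these elements only $a_1$ has odd exponent sum in $e$, and among the others only $b_1$ has odd exponent sum in $f$. This gives (i). Next, $|a_1|\le\ell(P)+\ell(P')<2n$ and $|b_1|\le 2n_0+n_1<2n$, which gives (ii). Finally $|P|\le n-1$, and for $i\ge1$ the element $P^\mo a_1\cdots a_i=(P')^\mo a_2\cdots a_i$ has length at most $n-4$.
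\end{proof}

\begin{lemma}\label{rank}
Let $M=d_1^2\cdots d_k^2[a_1,b_1]\cdots[a_h,b_h]$, where the $k+2h$ elements $d_i,a_i,b_i$ are independent. If $M$ is a product of $g$ commutators, then $k+2h\le2g$. If $M$ is a product of $g\ge1$ squares, then $k+2h\le g$, with strict inequality when $k=0$.
\end{lemma}

\begin{proof}
Consider the tensor algebra of $H$ modulo terms of degree at least $3$. The rule $e\mapsto1+\bar e$, for $e\in Y$, defines a homomorphism $\mu$ from $F(Y)$ to its group of units, and $\mu(u)$ equals $1+\bar u$ plus a term of degree $2$. Therefore
\[
\mu(u^2)=1+\bar u\otimes\bar u,\qquad
\mu([u,v])=1+\bar u\otimes\bar v+\bar v\otimes\bar u .
\]
When elements of this kind are multiplied, their terms of degree $2$ add. So $\mu(M)=1+B$, where
\[
B=\sum\bar d_i\otimes\bar d_i+\sum(\bar a_i\otimes\bar b_i+\bar b_i\otimes\bar a_i).
\]
By independence, $B$ has rank $k+2h$ as a matrix.

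If $M$ is a product of $g$ commutators, then $B$ is a sum of $2g$ matrices of rank at most $1$. If $M=v_1^2\cdots v_g^2$, then $B=\sum\bar v_i\otimes\bar v_i$, so its rank is at most the dimension of the span of $\bar v_1,\dots,\bar v_g$. When $k=0$, all exponent sums of $M$ vanish, and hence so do those of $v_1\cdots v_g$. Then $\sum\bar v_i=0$, and that dimension is less than $g$.
\end{proof}

\section{Proof of Theorem 1}

We begin with the orientable case (a). All exponent sums of $M$ vanish, so $M$ is orientable. Lemma \ref{split} writes it as a product of $h$ commutators of elements shorter than $2n$, and $h\le g$ by Lemma \ref{rank}. Append $g-h$ trivial commutators.

We turn to (b). If some letter $e\in Y^{\pm1}$ occurs twice with the same exponent, we use the identity
\begin{equation}\label{square}
V_1eV_2eV_3=(V_1eV_2V_1^\mo)^2\;V_1V_2^\mo V_3 .
\end{equation}
The element being squared is shorter than $2n$ and has odd exponent sum in $e$. The remainder $V_1V_2^\mo V_3$ is a shorter quadratic word in which $e$ does not occur. Repeat this until the remainder is orientable, and then apply Lemma \ref{split} with $P$ empty. We get
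\[
M=d_1^2\cdots d_k^2[a_1,b_1]\cdots[a_h,b_h],\qquad
|d_i|,|a_i|,|b_i|<2n,\quad |a_1\cdots a_i|\le n .
\]
The elements $d_i,a_i,b_i$ are independent, since each $d_i$ has odd exponent sum in a letter that is absent from all later factors. By Lemma \ref{rank}, after inserting $d_1=1$ if $k=0$, we have $k\ge1$ and $k+2h\le g$.

Put $t_i=d_ka_1\cdots a_i$ for $0\le i\le h$, so that $|t_i|\le3n$. We have
\begin{equation}\label{three}
t_{i-1}^2[a_i,b_i]=(t_{i-1}t_ib_it_i^\mo)^2\,(t_ib_i^\mo t_i^{-2})^2\,t_i^2,
\end{equation}
because the right side cancels to $t_{i-1}t_ib_it_i^\mo t_{i-1}b_i^\mo$, and $t_i=t_{i-1}a_i$. Applying (\ref{three}) for $i=1,\dots,h$ writes $M$ as a product of $k+2h$ squares of elements of length at most $11n$, the last element being $t_h$. Adding $g-k-2h$ trivial squares on the left completes the proof. \qed

\section{Quadratic words with coefficients}

Fix an equation (\ref{or}) or (\ref{nor}), and introduce symbols $c_1,\dots,c_r$ for the coefficients $C_1,\dots,C_r$. If $W$ is a word in $Y^{\pm1}$ and the symbols $c_j^{\pm1}$, let $W^\circ$ denote the result of erasing these symbols.

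\begin{definition}
A \emph{model} of the equation is such a word $W$, for some finite alphabet $Y$, together with a homomorphism $\phi:F(Y,c_1,\dots,c_r)\to F$ with $\phi(Y)\subseteq A^{\pm1}$ and $\phi(c_j)=C_j$, such that
\begin{itemize}
\item[(M1)] each $c_j$ occurs in $W$ exactly once, with exponent $\pm1$, and in the orientable case the exponent is $+1$;
\item[(M2)] $W^\circ$ is quadratic, and in $F(Y)$ it is a product of $g$ commutators (orientable case) or of $g$ squares (non-orientable case);
\item[(M3)] $\phi(W)\,C=1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{short}
A solvable equation has a model with $\ell(W^\circ)\le s$.
\end{lemma}

\begin{proof}
Take a solution. In the left side of the equation, drop $C$, replace each $C_j$ by $c_j$, and replace each variable by a word of distinct new letters, one for each letter of its value. Let $\phi$ send each new letter to the letter it stands for. This is a model.

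Now suppose that a model has $\ell(W^\circ)>s$. We construct one with $\ell(W^\circ)$ smaller by $2$. Spell out $\phi(W)C$ in the alphabet $A^{\pm1}$ and freely reduce it to the empty word. Only $s$ letters come from the coefficients, so some two letters coming from $W^\circ$ cancel each other. Thus
\[
W\equiv U\,p\,T\,q^\mo\,V,\qquad p,q\in Y^{\pm1},\quad \phi(p)=\phi(q),\quad \phi(T)=1 .
\]

\emph{Case 1: some element of $Y$ occurs exactly once in $T$,} say $T\equiv T_1eT_2$ with $e\in Y^{\pm1}$. Erase $T$ from $W$, and replace the other occurrence $e^{\pm1}$ by $(T_2T_1)^{\mp1}$. Since $\phi(e)=\phi(T_2T_1)^\mo$, condition (M3) is preserved. The new $W^\circ$ is quadratic, and it equals the image of the old one under the endomorphism $e\mapsto(T_2^\circ T_1^\circ)^\mo$ of $F(Y)$. So (M2) is preserved. In the orientable case, (M2) forces the other occurrence to be $e^\mo$. Then no $c_j$ is inverted, so (M1) is preserved too.

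\emph{Case 2: every element of $Y$ that occurs in $T$ occurs there twice.} Then $p$ and $q$ do not occur in $T$. Also $q\ne p^\mo$, since $\phi(p)=\phi(q)$ is a letter. Erase the displayed $p$ and $q^\mo$, and replace $q^{\pm1}$ by $p^{\pm1}$ in $U$ and $V$. Conditions (M1) and (M3) are clearly preserved. The new $W^\circ$ is quadratic, and it equals the image of the old one under the endomorphism that sends $q$ to $p$, sends each letter $e$ of $T^\circ$ to $p^\mo ep$, and fixes the other generators. So (M2) is preserved.
\end{proof}

The next lemma puts the coefficients in the prescribed order.

\begin{lemma}\label{order}
Let $w_0,\dots,w_r\in F$, and let $j_1,\dots,j_r$ be a permutation of $1,\dots,r$. Then
\[
w_0C_{j_1}w_1\cdots C_{j_r}w_r=w_0w_1\cdots w_r\;z_1^\mo C_1z_1\cdots z_r^\mo C_rz_r
\]
for some $z_j\in F$ of length at most $\sum|w_i|+\sum|C_i|$.
\end{lemma}

\begin{proof}
Let $u$ and $z_r$ be the products of the factors before and after $C_r$. The left side is $uC_rz_r=uz_r\cdot z_r^\mo C_rz_r$. Apply induction on $r$ to $uz_r$, which is the original product with $C_r$ erased.
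\end{proof}

\section{Proof of Theorem 2}

Take a model with $\ell(W^\circ)\le s$, given by Lemma \ref{short}. We regard $\phi(W)$ as a product of letters and of factors $C_j^{\pm1}$. Their total length is at most $2s-|C|$. Note also that $|\phi(u)|\le|u|$ for $u\in F(Y)$.

Suppose first that the equation is orientable. By (M1), (M3) and Lemma \ref{order},
\[
C^\mo=\phi(W)=\phi(W^\circ)\;z_1^\mo C_1z_1\cdots z_r^\mo C_rz_r,\qquad |z_j|<2s .
\]
By Theorem \ref{t1}(a), $\phi(W^\circ)$ is a product of $g$ commutators of elements shorter than $2s$. This is the required solution of (\ref{or}).

Now let the equation be non-orientable. By Theorem \ref{t1}(b),
\[
\phi(W^\circ)=x_1^2\cdots x_{g-1}^2\,x^2,\qquad |x_i|\le11s,\quad |x|\le3s .
\]
It remains to deal with the symbols that occur in $W$ as $c_j^\mo$. Let $W^+$ be $W$ with these symbols erased, and put $v=C\phi(W^+)$. Then $|v|\le2s$. Since $C\phi(W)=1$, we have
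\begin{equation}\label{flip}
C^\mo=\phi(W^+)\cdot x^\mo\cdot\bigl(C\phi(W)\bigr)^\mo\cdot x\cdot v^\mo .
\end{equation}
Write out the first and third terms factor by factor. The total length of all factors on the right is at most $2s+3s+2s+3s+2s=12s$.

Mark $C_j$ in the first term if $c_j$ has exponent $+1$ in $W$, and in the third term otherwise. Then each $C_j$ is marked exactly once, and every marked factor has exponent $+1$. Erasing the marked factors turns the first term into $\phi(W^\circ)$ and the third into $v^\mo$. So it turns the right side of (\ref{flip}) into
\[
\phi(W^\circ)\,x^\mo v^\mo xv^\mo=x_1^2\cdots x_{g-1}^2\,(xv^\mo)^2 .
\]
Put $x_g=xv^\mo$, so that $|x_g|\le5s$. Lemma \ref{order}, applied to the marked factors, gives
\[
C^\mo=x_1^2\cdots x_g^2\;z_1^\mo C_1z_1\cdots z_r^\mo C_rz_r,\qquad |z_j|\le12s .
\]
This is the required solution of (\ref{nor}), and Theorem \ref{t2} is proved. \qed

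\end{document}
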